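\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\it Proof\/}.}{{ \hfill $\Box$}\smallskip\par}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}

\title{Non-zero coefficients of Thom polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Schur $Q$-functions which occur in the Legendre Thom polynomial of a function singularity are
determined in terms of the normal space of the singularity class. This solves a problem of Feh\'er
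and Matszangosz. For the simple singularities, every coefficient permitted by the corank is shown
to be positive. A similar criterion is given for the Schur expansion of the Thom polynomial of a
contact singularity. It yields the exact set of Schur functions occurring for every Morin
singularity in every non-negative relative dimension.
\end{abstract}

\section*{Introduction}

The Thom polynomial of a class of singularities expresses the cohomology class of the locus where
these singularities appear. For a contact singularity of maps it is a linear combination of Schur
functions $s_\lambda$, and Pragacz and Weber \cite{PW} proved that the coefficients are
non-negative. For a class $\eta$ of function singularities one has Kazarian's Legendre Thom
polynomial \cite{Ka1, Ka2}. It can be written as
$$K_\eta=\sum_{i,\lambda} v_{i,\lambda}\,Q_\lambda\,t^i,$$
where the $Q_\lambda$ are Schur $Q$-functions. Its value at $t=0$ is the Lagrange Thom polynomial.
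Mikosz, Pragacz and Weber \cite{MPW1, MPW2} proved that $v_{i,\lambda}\ge 0$. These theorems leave
open which of the coefficients are different from zero.

\begin{example}
The first Legendre Thom polynomials are
$$K_{A_2}=Q_1,\qquad K_{A_3}=3Q_2+Q_1t,\qquad K_{D_4}=Q_{21},$$
$$K_{A_4}=12Q_3+3Q_{21}+10Q_2t+2Q_1t^2.$$
\end{example}

Feh\'er and Matszangosz noticed the following pattern in all known Legendre Thom polynomials: if
$v_{i,\lambda}\ne0$ and $i>0$, then $v_{i-1,\mu}\ne0$ for some partition $\mu\supset\lambda$. They
list it as an open problem in \cite[Section~14, (3)]{FM}. We prove that it holds for every
singularity class.

We obtain this from a necessary and sufficient condition for $v_{i,\lambda}$ to be non-zero: the
number of parts of $\lambda$ has to be at least the corank of $\eta$, and certain products of
generic function germs, one for each box of $\lambda$, have to be linearly independent in the normal
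space of $\eta$. It follows that the set of terms of $K_\eta$ is determined by the corank and by the
set of terms of the Lagrange Thom polynomial. We find this set for all the singularities $A_k$,
$D_k$ and $E_k$.

The method also applies to contact singularities. For the Morin singularities $A_k$ there is a
residue formula \cite{BS}, and Schur expansions have been computed for small $k$ (see, e.g.,
\cite{LP}). It is known that only partitions with at most $k$ parts can occur \cite{BS, FR}. We show
that all of them do. Our results concern the vanishing of the coefficients and do not give their
values.

The interpretation of the coefficients as intersection numbers on a Grassmannian goes back to
\cite{Ka1, PW, MPW1, MPW2}. The idea of testing whether such a number vanishes on the tangent spaces
at one point is familiar from Schubert calculus \cite{Be, PS}.

\section{The normal space of a singularity class}

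Everything is over $\CC$. We shall repeatedly use the following standard fact. Let an algebraic
group $G$ act on a vector space $J$, and let $\eta\subset J$ be an invariant irreducible subvariety
of codimension $d$. Let $\varphi:Y\to J$ be a morphism from a smooth variety which is transversal to
all the orbits. Then the morphism $G\times Y\to J$, $(g,y)\mapsto g\varphi(y)$, is smooth.
Therefore:
\begin{itemize}
\item[(T)] The preimage $\varphi^{-1}(\eta)$ is reduced, is empty or of pure codimension $d$, and
represents the class $\varphi^*[\eta]$. It is smooth at $y$ if and only if $\eta$ is smooth at
$\varphi(y)$. In this case $d\varphi$ identifies the normal spaces.
\end{itemize}

Let $\OO_n$ be the ring of function germs on $(\CC^n,0)$, with coordinates $z_1,\dots,z_n$, and let
$\mm_n$ be its maximal ideal. Fix $r\ge3$ and put $J_n=\mm_n^2/\mm_n^{r+1}$. On this space we let act
the changes of coordinates and the multiplications by non-zero constants. The tangent space to the
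orbit of $F$ contains $\mm_n\cdot(\partial F)$, where $(\partial F)$ is the Jacobian ideal.

\begin{definition}
A {\em class of function singularities} $\eta$ is a sequence of closed invariant subsets
$\eta_n\subsetneq J_n$, $n\ge1$, each of them empty or irreducible and not all of them empty, such
that $F\in\eta_n$ if and only if $F+z_{n+1}^2\in\eta_{n+1}$. Its {\em corank} $c$ is the smallest $n$
with $\eta_n\neq\emptyset$.
\end{definition}

The closure of a stable equivalence class of degenerate isolated critical points is an example (for
$r$ large enough). Classes with moduli are allowed as well.

By the splitting lemma one has $\eta_c\subset\mm_c^3/\mm_c^{r+1}$, and the Hessian of any element of
$\eta_n$ has corank at least $c$. For $n\ge c$ the elements of corank $c$ form a dense open subset of
$\eta_n$. Up to a change of coordinates they are the germs $f+q$ with $f\in\eta_c$ and
$q=z_{c+1}^2+\dots+z_n^2$. The map $f\mapsto f+q$ is transversal to the orbits, because
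$(\partial(f+q))$ contains $z_{c+1},\dots,z_n$. By (T), all the $\eta_n$ with $n\ge c$ have the same
codimension $d$. For a smooth point $f$ of $\eta_c$ we put
$$N_f=J_c/T_f\eta_c,\qquad \dim N_f=d.$$

The shifted diagram of a strict partition $\lambda=(\lambda_1>\dots>\lambda_s>0)$ is
$$D(\lambda)=\{(i,j)\,|\,1\le i\le s,\ i\le j\le\lambda_i+i-1\}.$$
It has $|\lambda|=\sum\lambda_i$ elements, called boxes.

\begin{definition}
A strict partition $\lambda$ is {\em free} for $\eta$ if there exist a smooth point $f\in\eta_c$ and
germs $\ell_1,\ell_2,\ldots\in\mm_c$ such that the products
$$\ell_i\ell_j,\qquad (i,j)\in D(\lambda),$$
are linearly independent in $N_f$.
\end{definition}

The germs $\ell_i$ are not required to be linear. The condition is open, so it holds for generic $f$
and $\ell_i$ as soon as it holds for one choice. A strict partition contained in a free one is free.

\begin{proposition}\label{prop1}
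Every free partition $\lambda$ with $|\lambda|<d$ is contained in a free partition with
$|\lambda|+1$ boxes.
\end{proposition}

\begin{proof}
Fix $f$ as in the definition and put $N=N_f$, $E=\mm_c/\mm_c^{r+1}$. The space $N$ is spanned by
products of two elements of $E$, and hence by squares. Let $\rho_i=\lambda_i+i-1$, so that
$\rho_1\ge\dots\ge\rho_s\ge s$. For a generic tuple $(\ell_1,\dots,\ell_d)\in E^d$, let $P\subset N$
be the span of the products $\ell_i\ell_j$, $(i,j)\in D(\lambda)$. It has dimension $|\lambda|$.

Suppose that the statement is false. Then $P$ contains $\ell_i\ell_j$ whenever
$D(\lambda)\cup\{(i,j)\}$ is a shifted diagram. We shall deduce that $P=N$, which contradicts
$|\lambda|<d$.

First we show by induction on $i\le s$ that $\ell_iE\subset P$ for a generic tuple. If $i>1$ and
$\rho_{i-1}=\rho_i$, then the exchange of $\ell_{i-1}$ and $\ell_i$ only permutes the products
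spanning $P$. So the assertion for $i$ follows from the one for $i-1$. Otherwise the box
$(i,\rho_i+1)$ can be added to $D(\lambda)$, and thus $\ell_i\ell_{\rho_i+1}\in P$. By the induction
hypothesis
\begin{equation}\label{eq1}
P=\ell_1E+\dots+\ell_{i-1}E+\langle\,\ell_a\ell_b\,|\,(a,b)\in D(\lambda),\ a\ge i\,\rangle .
\end{equation}
The right hand side depends only on $\ell_1,\dots,\ell_{\rho_i}$. Keeping them fixed and varying
$\ell_{\rho_i+1}$, we get $\ell_iE\subset P$.

Hence $P=\ell_1E+\dots+\ell_sE$. If $s=0$ or $\lambda_s\ge2$, the box $(s+1,s+1)$ can be added. Then
$P$ contains $\ell_{s+1}^2$ and does not depend on $\ell_{s+1}$, so $P=N$.

Let $\lambda_s=1$ and let $N'=N/(\ell_1E+\dots+\ell_{s-1}E)$. If $N'=0$, then $P=N$. Suppose that
$N'\ne0$. By (\ref{eq1}) for $i=s$, the image of $P$ in $N'$ is $\CC\ell_s^2$. Therefore, in $N'$, one
has $\ell E\subset\CC\ell^2$ for generic $\ell\in E$. For a generic pair $\ell,\ell'$ the product
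$\ell\ell'$ is non-zero in $N'$, and it is a multiple of both $\ell^2$ and $\ell'^2$. So generic
squares are non-zero and proportional to each other. Thus $N'=\CC\ell_s^2$, and again $P=N$.
\end{proof}

For $n\ge\lambda_1$, let $T_\lambda\subset J_n$ be the space of quadratic forms spanned by the
monomials $z_iz_j$, $(i,j)\in D(\lambda)$. Let $\eta_n^\circ$ be the set of smooth points of $\eta_n$
of corank $c$.

\begin{proposition}\label{prop2}
Let $n\ge\max(c,\lambda_1)$. The partition $\lambda$ is free if and only if
$T_\lambda\cap T_F\eta_n=0$ for some, and then for generic, $F\in\eta_n^\circ$.
\end{proposition}

\begin{proof}
The points of $\eta_n^\circ$ are the germs $F$ such that $F\circ\psi=f+q$ for a change of coordinates
$\psi$ and a smooth point $f\in\eta_c$. The tangent space of $\eta_n$ at $f+q$ contains
$\mm_n\cdot(z_{c+1},\dots,z_n)$. Together with (T), this shows that
$$J_n\to N_f,\qquad H\mapsto (H\circ\psi)|_{\CC^c},$$
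is surjective with kernel $T_F\eta_n$. This map sends $z_iz_j$ to $\ell_i\ell_j$, where
$(\ell_1,\dots,\ell_n)=\psi|_{\CC^c}$. Every germ of an immersion $(\CC^c,0)\to(\CC^n,0)$ is obtained
in this way, and a generic $n$-tuple in $\mm_c$ is an immersion.
\end{proof}

\section{The Legendre Thom polynomial of a function singularity}\label{sect2}

Let the torus $(\CC^*)^n\times\CC^*$ act on $J_n$ so that the monomial $z^\alpha$ has the weight
$$\alpha_1w_1+\dots+\alpha_nw_n+(|\alpha|-2)\,t .$$
The variety $\eta_n$ is invariant, and its equivariant class is a polynomial in $w_1,\dots,w_n,t$.
Define $Q_k$ by
$$\sum_{k\ge0}Q_k(w)\,u^k=\prod_j\frac{1+w_ju}{1-w_ju}.$$
The Schur $Q$-function $Q_\lambda$ of a strict partition $\lambda$ is the usual Pfaffian in the $Q_k$
(see \cite{Pr}). It does not change when a pair of opposite variables is added. There are unique
numbers $v_{i,\lambda}$ such that
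$$[\eta_n]=K_\eta(w_1,\dots,w_n;t)=\sum_{i+|\lambda|=d}v_{i,\lambda}\,Q_\lambda(w_1,\dots,w_n)\,t^i$$
for all $n$ \cite{Ka1, Ka2, MPW2}. This is the Legendre Thom polynomial of $\eta$.

Let $W=\CC^n$ and let $X$ be the Grassmannian of Lagrangian subspaces of $W\oplus W^*$. Assigning to
a quadratic form $S$ on $W$ the graph of $dS$, we identify the space $U$ of quadratic forms with an
open subset of $X$. We need the following facts from Schubert calculus (see \cite{Pr, PS}).
\begin{itemize}
\item[1)] Let $R$ be the tautological bundle on $X$. The substitution $Q_k\mapsto c_k(R^*)$ turns the
Pfaffian $Q_\lambda$ into the Schubert class $\sigma_\lambda$.
\item[2)] The closure $\Omega_\lambda$ of $T_\lambda\subset U$ in $X$ is a Schubert variety of
dimension $|\lambda|$, and $\int_{\Omega_\lambda}\sigma_\mu=\delta_{\lambda\mu}$.
\item[3)] The symplectic group acts transitively on $X$ and contains the translations of $U$. The
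stabilizer of $0\in U$ acts on $T_0U=U$ through $GL(W)$.
\end{itemize}

Write $J_n=U\times J'$ with $J'=\mm_n^3/\mm_n^{r+1}$, and let $\Sigma$ be the closure of $\eta_n$ in
$X\times J'$. The last factor $\CC^*$ of the torus acts trivially on $X$ and with positive weights on
$J'$. From now on $n\ge d$; note that $d\ge c(c+1)/2\ge c$. The next statement is a form of the
construction in \cite{MPW2}. We include a proof in our normalization.

\begin{proposition}\label{prop3}
In $H^*_{\CC^*}(X\times J')=H^*(X)[t]$ one has
$$[\Sigma]=\sum v_{i,\lambda}\,\sigma_\lambda\,t^i.$$
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_n$ be the coordinates on $W^*$. For $I\subset\{1,\dots,n\}$ write $z=(z',z'')$ and
$p=(p',p'')$, where $z'$ and $p'$ are indexed by $I$. The fixed points of the torus on $X$ are the
subspaces $L_I=\{z''=0,\ p'=0\}$. The point $L_I$ has an invariant affine neighbourhood $U_I$
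consisting of the subspaces
$$L=\{p'=\partial S/\partial z',\ \ z''=-\partial S/\partial p''\},$$
where $S(z',p'')$ is a quadratic form. Consider the equivariant map
$$\varphi_I:U_I\times J'\to J_{2n-|I|},\qquad
(L,h)\mapsto F=h(z)+S(z',p'')+\langle p'',z''\rangle .$$
The subspace $L$ lies in $U$ if and only if the form $S(0,p'')$ is non-degenerate. In this case let
$L$ be the graph of $d\widetilde S$. Completing the square in $p''$ turns $F$ into the sum of
$\widetilde S(z)+h(z)$ and a non-degenerate form in the other variables. So
$\varphi_I^{-1}(\eta_{2n-|I|})$ coincides with $\Sigma$ over $U\cap U_I$.

The functions $z'$, $\partial F/\partial z''$, $\partial F/\partial p''$ form a coordinate system at
the origin. Hence every germ of order at least two is congruent modulo $\mm\cdot(\partial F)$ to a
germ of order at least two in $z'$ alone. Such germs are obtained by varying $h$ and $S(z',0)$.
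Therefore $\varphi_I$ is transversal to the orbits, and so is its restriction to each slice on which
$S(0,p'')$ is fixed. By (T), the preimage of $\eta_{2n-|I|}$ has pure codimension $d$, both in
$U_I\times J'$ and in each slice. In particular none of its components lies over $U_I\setminus U$.
Thus it is equal to $\Sigma\cap(U_I\times J')$.

It follows that the restriction to $(L_I,0)$ of the class of $\Sigma$, taken equivariantly for the
whole torus, is
$$K_\eta\bigl(w_1,\dots,w_n,(-w_j)_{j\notin I};t\bigr)=K_\eta\bigl((w_j)_{j\in I};t\bigr).$$
The equivariant Chern class $c(R^*-W)$ restricts at $L_I$ to $\prod_{j\in I}(1+w_j)/(1-w_j)$. By the
localization theorem, $[\Sigma]$ is obtained from $K_\eta$ by the substitution
$Q_k\mapsto c_k(R^*-W)$. It remains to put $w_1=\dots=w_n=0$ and to use 1).
\end{proof}

\begin{theorem}\label{theo1}
Let $\eta$ be a class of function singularities of corank $c$ and codimension $d$, and let
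$i+|\lambda|=d$, $i\ge0$. The coefficient $v_{i,\lambda}$ is positive if $\lambda$ is free for $\eta$
and has at least $c$ parts. Otherwise it is equal to zero.
\end{theorem}

\begin{proof}
For a generic element $g$ of the symplectic group put
$$Z=\Sigma\cap(g\Omega_\lambda\times J').$$
We apply Kleiman's transversality theorem \cite{Kl} to the projections of $\eta_n^\circ$ and of
$\Sigma\setminus\eta_n^\circ$ to $X$, and to the subsets $T_\lambda$ and
$\Omega_\lambda\setminus T_\lambda$. It shows that $Z$ is empty or of pure dimension $\dim J'-i$.
Moreover, a generic point of each component of $Z$ is a point of transversal intersection of
$\eta_n^\circ$ with $gT_\lambda\times J'$.

The projection $\pi:X\times J'\to J'$ is proper and $Z$ is $\CC^*$-invariant. By
Proposition~\ref{prop3} and 2),
$$\pi_*[Z]=v_{i,\lambda}\,t^i .$$
An invariant irreducible subvariety of $J'$ of codimension $i$ degenerates equivariantly to a union
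of coordinate subspaces. Since the weights are positive, its class is a positive multiple of $t^i$.
Hence $v_{i,\lambda}\ge0$, with strict inequality exactly when $\pi$ is generically finite on some
component of $Z$. We claim that this happens if and only if there exists a point $F\in\eta_n^\circ$
such that
\begin{itemize}
\item[(a)] $T_\lambda\cap T_F\eta_n=0$;
\item[(b)] $T_\lambda+J'+T_F\eta_n=J_n$.
\end{itemize}

Let $F=(S,h)$ be a generic point of a component on which $\pi$ is generically finite, and let
$T\subset U$ be the tangent space of $gT_\lambda$ at $S$. Transversality means that
$T+J'+T_F\eta_n=J_n$. The kernel of $d\pi$ on $T_FZ$ is $T\cap T_F\eta_n$, and it is zero by generic
smoothness. By 3), a linear change of coordinates takes $T$ to $T_\lambda$. It preserves
$\eta_n^\circ$, so we obtain a point with the properties (a) and (b).

Conversely, let $F=(S,h)$ satisfy (a) and (b), and let $g_0$ be the translation by $S$. By (b), the
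manifolds $g_0T_\lambda\times J'$ and $\eta_n^\circ$ meet transversally at $F$. This intersection is
conserved under small deformations. For every $g$ close to $g_0$ there is a point of transversal
intersection close to $F$, and by (a) the projection $\pi$ is an immersion of the intersection at
this point. Generic elements $g$ exist arbitrarily close to $g_0$. This proves the claim.

Both conditions are open on the irreducible variety $\eta_n^\circ$, so they can be tested separately
at a generic point $F=(S,h)$. By Proposition~\ref{prop2}, condition (a) says that $\lambda$ is free.

Let $K$ be the kernel of $S$. It is a generic $c$-dimensional subspace of $W$. The projection of
$\eta_n^\circ$ to $U$ is the $GL(W)$-orbit of forms of corank $c$. So the projection of $T_F\eta_n$ is
the tangent space of this orbit, which consists of the forms vanishing on $K$. Thus (b) says that
every quadratic form on $K$ is the restriction of an element of $T_\lambda$. If $\lambda$ has $s\ge c$
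parts, then $T_\lambda$ contains all quadratic forms in $z_1,\dots,z_c$, and (b) holds. If $s<c$,
then all elements of $T_\lambda$ vanish on the non-zero subspace $K\cap\{z_1=\dots=z_s=0\}$, and (b)
fails.
\end{proof}

The first assertion of the following corollary solves the problem of \cite{FM}.

\begin{corollary}\label{cor1}
If $v_{i,\lambda}\ne0$ and $i>0$, then $v_{i-1,\mu}\neq0$ for some $\mu\supset\lambda$. More
precisely, for $i+|\lambda|=d$ one has $v_{i,\lambda}\ne0$ if and only if $\lambda$ has at least $c$
parts and is contained in a partition $\mu$ with $v_{0,\mu}\ne0$.
\end{corollary}

\begin{proof}
Adding a box does not decrease the number of parts. So the first assertion follows from
Theorem~\ref{theo1} and Proposition~\ref{prop1}. Applying it $i$ times, one gets the ``only if'' part
of the second one. The ``if'' part holds because a strict partition contained in a free one is free.
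\end{proof}

\begin{example}
For the class $X_9$ one has $c=2$ and $N_f=\mm_2^2/\mm_2^4$, so $d=7$. The image of $\ell_1\mm_2$ in
$N_f$ has dimension at most $5$. Any three germs $\ell_1,\ell_2,\ell_3$ have a non-trivial linear
combination in $\mm_2^2$, and its square is zero in $N_f$. So a free partition has $\lambda_1\le5$
and at most two parts. The partitions $(5,2)$ and $(4,3)$ are free: take
$(\ell_1,\dots,\ell_5)=(x,y,y^2,x^2,xy)$. Hence the partitions occurring in $K_{X_9}$ are exactly the
strict partitions with two parts which are contained in $(5,2)$ or in $(4,3)$.
\end{example}

For the simple singularities there are no gaps of this kind.

\begin{theorem}\label{theo2}
Let $\eta$ be one of the classes $A_k$ $(k\ge2)$, $D_k$ $(k\ge4)$, $E_k$ $(k=6,7,8)$. Then the term
$Q_\lambda\,t^{\,k-1-|\lambda|}$ occurs in $K_\eta$ with a positive coefficient for every strict
partition $\lambda$ with $|\lambda|\le k-1$ and at least $c$ parts. Here $c=1$ for $A_k$, and $c=2$
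for $D_k$ and $E_k$.
\end{theorem}

\begin{proof}
For the quasihomogeneous normal form $f$ one has $N_f=\mm_c^2/\mm_c\cdot(\partial f)$ and $d=k-1$. We
have to show that $\lambda$ is free. Lengthening the first row, we may assume that $|\lambda|=k-1$.
Choose positive numbers $a_1,\dots,a_k$ such that the sums $a_i+a_j$, $i\le j$, are distinct and
$a_2>2a_j$ for $j\neq2$. For a box $\alpha=(i,j)$ put $\xi_\alpha=a_i+a_j$.

For $A_k$ one has $f=y^{k+1}$, and $N_f$ has the basis $y^2,\dots,y^k$. Take $\ell_j=ye^{a_jy}$. The
$k-1$ products $y^2e^{\xi_\alpha y}$ are independent in $N_f$, because the Vandermonde determinant of
the $\xi_\alpha$ is non-zero.

For $D_k$ one has $f=x^2y+y^{k-1}$ and
$$\mm_2\cdot(\partial f)=(x^3,\ x^2y,\ xy^2,\ y^{k-1}).$$
So $N_f$ has the basis $x^2,xy,y^2,\dots,y^{k-2}$. Take $\ell_2=x+ye^{a_2y}$ and $\ell_j=ye^{a_jy}$
for $j\ne2$. Only the product $\ell_2^2$ contains $x^2$, so it cannot enter a linear relation. Divide
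the other $k-2$ boxes into the set $A$ of those having an index equal to $2$ and the set $B$ of the
remaining ones. Both sets are non-empty, since $(1,2)\in A$ and $(1,1)\in B$. In $N_f$ the products
are $xy+y^2e^{\xi_\alpha y}$ for $\alpha\in A$ and $y^2e^{\xi_\alpha y}$ for $\alpha\in B$. Comparing
the coefficients of $y^2,\dots,y^{k-2}$, we see that a non-trivial relation would have, up to a common
factor, the coefficients
$$\gamma_\alpha=\prod_{\beta\in A\cup B,\ \beta\ne\alpha}(\xi_\alpha-\xi_\beta)^{-1}.$$
The coefficient of $xy$ would then be $\sum_{\alpha\in A}\gamma_\alpha$. This is the divided
difference of the function $\prod_{\beta\in B}(\xi-\xi_\beta)^{-1}$ at the points $\xi_\alpha$,
$\alpha\in A$. These points lie to the right of all the poles, where neither the function nor any of
its derivatives vanishes. Hence the divided difference is non-zero, and there is no relation.

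For $E_6$, $E_7$, $E_8$ take $f=x^3+y^4$, $x^3+xy^3$, $x^3+y^5$. A basis of $N_f$ is formed by the
first five, six or seven, respectively, of the monomials
$$x^2,\ xy,\ y^2,\ xy^2,\ y^3,\ y^4,\ xy^3.$$
Put $\ell_1=y$, $\ell_2=x$, $\ell_3=y^2$, and choose the remaining germs as follows.
$$
\begin{array}{c|c||c|c||c|c}
\lambda & \ell_4,\dots & \lambda & \ell_4,\dots & \lambda & \ell_4,\dots\\ \hline
(4,1) & xy & (5,1) & xy,\ y^3 & (6,1) & xy,\ y^3,\ xy^2\\
(3,2) & - & (4,2) & y^3 & (5,2) & y^3,\ xy^2\\
 & & (3,2,1) & - & (4,3) & y^3\\
 & & & & (4,2,1) & xy^2
\end{array}
$$
The table contains all strict partitions of $5$, $6$ and $7$ with at least two parts. In each case
the products $\ell_i\ell_j$ are precisely the monomials of the basis.
\end{proof}

\section{The Thom polynomial of a contact singularity}

Fix an integer $l$. In this section $J_n=(\mm_n/\mm_n^{r+1})^{\oplus(n+l)}$ denotes the space of
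$r$-jets of maps $(\CC^n,0)\to(\CC^{n+l},0)$. The contact group acts on it by changes of coordinates
in the source and by multiplication by invertible matrices over $\OO_n$.

\begin{definition}
A {\em contact class} $\eta$ of relative dimension $l$ is a sequence of closed invariant subsets
$\eta_n\subsetneq J_n$, $n\ge\max(0,-l)$, each of them empty or irreducible and not all of them
empty, such that $F\in\eta_n$ if and only if $(F,z_{n+1})\in\eta_{n+1}$.
\end{definition}

Let again $c$ be the smallest $n$ with $\eta_n\ne\emptyset$. A generic element of $\eta_n$, $n\ge c$,
is contact equivalent to $(f,z_{c+1},\dots,z_n)$ with $f\in\eta_c$. The tangent space to the orbit of
such a germ contains every jet whose first $c+l$ components vanish on $\CC^c$. By (T), the codimension
$d$ of $\eta_n$ does not depend on $n\ge c$. For a smooth point $f\in\eta_c$ we put
$N_f=J_c/T_f\eta_c$.

Let $A$ and $B$ be vector bundles of ranks $n$ and $n+l$. The class of the locus defined by $\eta_n$
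in the bundle of jets of maps from $A$ to $B$ is a polynomial in the Chern classes $c_k=c_k(B-A)$
which does not depend on $n$ (see \cite{FR}). This is the Thom polynomial
$${\rm Tp}_\eta=\sum_{|\lambda|=d}u_\lambda\,s_\lambda,\qquad s_\lambda=\det(c_{\lambda_i+j-i}),$$
where $\lambda$ now runs through ordinary partitions.

\begin{definition}
A partition $\lambda$ is {\em free} for the contact class $\eta$ if there exist a smooth point
$f\in\eta_c$, germs $\ell_i\in\mm_c$ and vectors $b_j\in\OO_c^{c+l}$ such that the products
$\ell_ib_j$, $1\le j\le\lambda_i$, are linearly independent in $N_f$.
\end{definition}

\begin{theorem}\label{theo3}
Let $|\lambda|=d$. The coefficient $u_\lambda$ is positive if $\lambda$ is free for $\eta$. Otherwise
it is equal to zero.
\end{theorem}

\begin{proof}
Take $n\ge c$ with $n\ge d$ and $n+l\ge d$. Let $A=\CC^n$, $B=\CC^{n+l}$, $V=A\oplus B$, and let $X$ be
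the Grassmannian of $n$-dimensional subspaces of $V$. Write $J_n=U\times J'$, where
$U={\rm Hom}(A,B)$ and $J'$ consists of the jets of order at least two. We embed $U$ in $X$ by sending
$S$ to the graph of $-S$. To a point $(L,h)\in X\times J'$ we assign the jet of the map
$$A\to V/L,\qquad a\mapsto (a,h(a))\bmod L .$$
This is a section of a jet bundle over $X\times J'$. Over $U$ we have $V/L\cong B$, and the section is
$(S,h)\mapsto S+h$.

The section is transversal to the orbits. Indeed, variations of $h$ together with non-linear changes
of coordinates in $A$ give all terms of order at least two. The linear terms modulo the actions of
$GL(A)$ and $GL(V/L)$ form the space ${\rm Hom}(A\cap L,V/(A+L))$, and $T_LX={\rm Hom}(L,V/L)$ maps
onto it.

Let $\Sigma$ be the preimage of the locus defined by $\eta_n$. By (T) and the Giambelli formula, one
has $[\Sigma]=\sum u_\lambda\sigma_\lambda$, where the $\sigma_\lambda$ are the Schubert classes of
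$X$. We can regard $J'$ as the space of jets of $n$-dimensional submanifolds of $V$ tangent to $A$ at
the origin. Then the stabilizer of $A$ in $GL(V)$ acts on $X\times J'$ and preserves $\Sigma$. This
group is connected, and each of its orbits on $X$ meets $U$. Therefore $\Sigma$ is the closure of
$\eta_n\subset U\times J'$.

Let $e_1,\dots,e_{n+l}$ be the standard basis of $B$ and let $T_\lambda\subset U$ be spanned by the
maps $z_ie_j$, $j\le\lambda_i$. The facts 2) and 3) of Section~\ref{sect2} hold for $X$, with $GL(V)$
in place of the symplectic group and $GL(A)\times GL(B)$ in place of $GL(W)$. So, for generic
$g\in GL(V)$, the number $u_\lambda$ is the degree of the projection of
$\Sigma\cap(g\Omega_\lambda\times J')$ to $J'$. As in the proof of Theorem~\ref{theo1}, it is non-zero
if and only if (a) and (b) hold at a generic point $F\in\eta_n$. Since $\dim T_\lambda=d$, condition
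(a) implies (b).

There are a change of coordinates $\psi$ and an invertible matrix $M$ over $\OO_n$ with
$M\cdot(F\circ\psi)=(f,z_{c+1},\dots,z_n)$. Assign to $H\in J_n$ the first $c+l$ components of
$M\cdot(H\circ\psi)$, restricted to $\CC^c$. This gives a surjection $J_n\to N_f$ with kernel
$T_F\eta_n$. It sends $z_ie_j$ to $\ell_ib_j$, where $(\ell_1,\dots,\ell_n)=\psi|_{\CC^c}$ and $b_j$
consists of the first $c+l$ entries of the $j$-th column of $M|_{\CC^c}$. Here $(\ell_i)$ can be any
immersion and $(b_j)$ any system of $n+l$ generators of $\OO_c^{c+l}$. Generic tuples have these
properties. Hence (a) holds at a generic point if and only if $\lambda$ is free.
\end{proof}

For $l\ge0$ and $1\le k<r$, the Morin class $A_k$ is the closure of the set of germs with the local
algebra $\CC[x]/(x^{k+1})$. It has $c=1$ and $d=k(l+1)$.

\begin{theorem}\label{theo4}
Let $\lambda$ be a partition of $k(l+1)$. The Schur function $s_\lambda$ occurs in the Thom
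polynomial of the Morin class $A_k$ of relative dimension $l$ if and only if $\lambda$ has at most $k$
parts.
\end{theorem}

\begin{proof}
One has $N_f=(\mm_1/\mm_1^{k+1})^{\oplus(l+1)}$. If $\lambda$ has more than $k$ parts, then the products
$\ell_1b_1,\dots,\ell_{k+1}b_1$ are dependent.

Suppose that the heights $h_1,h_2,\ldots$ of the columns of $\lambda$ are at most $k$. Arrange the
basis of $N_f$ in the order
$$xe_1,\dots,x^ke_1,\ xe_2,\dots,x^ke_2,\ \dots,\ xe_{l+1},\dots,x^ke_{l+1}$$
and cut this list into consecutive blocks of lengths $h_1,h_2,\ldots$ Put $\ell_i=x^i$. If the $j$-th
block is $x^{a+1}e_s,\dots,x^{a+h_j}e_s$, put $b_j=x^ae_s$. The products $\ell_ib_j$, $i\le h_j$, are
then the elements of the block. Otherwise the block has the form
$$x^{k-h_j+a+1}e_s,\dots,x^ke_s,\ xe_{s+1},\dots,x^ae_{s+1},\qquad 0<a<h_j.$$
In this case put $b_j=x^{k-h_j}e_s+e_{s+1}$, so that
$$\ell_ib_j=x^{k-h_j+i}e_s+x^ie_{s+1},\qquad 1\le i\le h_j .$$
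Choosing the second summand for $i\le a$ and the first one for $i>a$, we again obtain each element of
the block once.

Thus the expansion of the determinant of the vectors $\ell_ib_j$ has a non-zero term. Consider the
graph whose vertices are the basis vectors and whose edges are the products with two summands. A
second non-zero term would give a cycle in this graph. Each edge joins a multiple of $e_s$ to a
multiple of $e_{s+1}$ for some $s$. At most one block passes from $e_s$ to $e_{s+1}$, so a vertex
$x^ie_s$ has at most one edge leading to a multiple of $e_{s+1}$. A vertex of a cycle with the
smallest $s$ would have two such edges. So there are no cycles, the determinant is $\pm1$, and
$\lambda$ is free.
\end{proof}

\begin{remark}
The existence of the vectors $b_j$ can also be deduced from Rosenbrock's theorem on controllability
indices \cite{Ro}.
\end{remark}

For an arbitrary contact class, the criterion gives the smallest rectangle containing all the
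partitions which occur in the Thom polynomial.

\begin{corollary}
Let $f\in\eta_c$, $\ell\in\mm_c$ and $b\in\OO_c^{c+l}$ be generic. Among the partitions with
$u_\lambda\ne0$, the largest number of parts is the dimension of the image of $\mm_c\,b$ in $N_f$. The
largest value of $\lambda_1$ is the dimension of the image of $\ell\,\OO_c^{c+l}$ in $N_f$.
\end{corollary}

\begin{proof}
These two dimensions are the sizes of the largest free column and of the largest free row. By
Theorem~\ref{theo3}, it suffices to show that a free partition $\lambda$ which has no free extension
by one box has $d$ boxes. We argue as in Proposition~\ref{prop1}. Let $\lambda$ have $s$ parts and let
$P\subset N_f$ be the span of the generic products $\ell_ib_j$, $j\le\lambda_i$.

By induction on $i\le s$ one has $\ell_i\OO_c^{c+l}\subset P$. Indeed, if $i>1$ and
$\lambda_{i-1}=\lambda_i$, one exchanges $\ell_{i-1}$ and $\ell_i$. Otherwise $P$ contains
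$\ell_ib_{\lambda_i+1}$ and, by the induction hypothesis, does not depend on $b_{\lambda_i+1}$. Hence
$P=\sum_{i\le s}\ell_i\OO_c^{c+l}$. This space contains $\ell_{s+1}b_1$ and depends neither on
$\ell_{s+1}$ nor on $b_1$. Therefore $P=N_f$ and $|\lambda|=d$.
\end{proof}

\end{document}
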